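\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Sharp lemniscate theorem]{Sharp Rates in the Hilbert Lemniscate Theorem for Circled Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32U05, 32W20, 41A25}
\keywords{Homogeneous polynomials, extremal function, polynomial polyhedra, Monge-Amp\`ere measure}
\maketitle

\section{\bf Introduction.}

Hilbert's lemniscate theorem approximates a polynomially convex compact set in the plane by sublevel sets of one polynomial. In $\C^N$ at least $N$ polynomials are needed. Bloom, Levenberg and Lyubarskii \cite{BLL} proved that, for a regular, circled, polynomially convex compact set $K\subset\C^2$, the extremal function $V_K$ is a uniform limit of functions
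$$\max\Bigl[\frac1n\log|P_n|,\frac1n\log|Q_n|,0\Bigr],$$
where $P_n,Q_n$ are homogeneous of degree $n$. If $K$ is the closure of a strictly pseudoconvex domain, they also showed that the solutions of $P_n=Q_n=1$ are asymptotically distributed according to $(dd^cV_K)^2$. No rate of convergence is given. In this paper we find the best possible rates, in every dimension.

Throughout, $K\subset\C^N$, $N\geq2$, is a regular, circled, polynomially convex compact set. Its Robin function $\rho_K$ is plurisubharmonic (psh), continuous off the origin, and satisfies
$$\rho_K(\lambda z)=\rho_K(z)+\log|\lambda|,\qquad V_K=\max[\rho_K,0],\qquad K=\{\rho_K\leq0\}$$
(see \cite{BLL}, section 2). Let $\cH_n$ be the space of homogeneous polynomials of degree $n$. For $P=(P_1,\dots,P_N)\in\cH_n^N$ write $|P|=\max_j|P_j|$. If $|P|\leq1$ on $K$, the {\it error} of $P$ is
$$\eps(P):=\sup_{\C^N}\Bigl|V_K-\frac1n\log^+|P|\Bigr|=\sup_{z\neq0}\Bigl(\rho_K-\frac1n\log|P|\Bigr).$$
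It is the least $\eps$ for which $K\subset\{|P|\leq1\}\subset e^{\eps}K$. We study
$$E_n(K):=\inf\{\eps(P):P\in\cH_n^N,\ |P|\leq1\hbox{ on }K\}.$$
If arbitrarily many polynomials are allowed, the corresponding quantity is
$$e_n(K):=\sup_{z\neq0}\Bigl(\rho_K-\frac1n\log\Phi_n\Bigr),\qquad \Phi_n(z):=\max\{|H(z)|:H\in\cH_n,\ \|H\|_K\leq1\}.$$

A convex $K$ is the unit ball of a complex norm. In that case $\rho_K=\log\|\cdot\|$, and powers of linear forms show that $e_n(K)=0$. Our main result is that in $\C^2$ two polynomials do the work of all these powers, up to a universal factor.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every norm on $\C^2$ and every $n\geq1$, there exist $P_n,Q_n\in\cH_n$ with
$$C^{-1}\|z\|^n\leq\max[|P_n(z)|,|Q_n(z)|]\leq\|z\|^n,\qquad z\in\C^2.$$
Thus $E_n(K)\leq(\log C)/n$ for every convex $K\subset\C^2$.
\end{theorem}

For general sets, and in all dimensions, one loses at most a power of $n$.

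\begin{theorem}\label{general}
For every $K\subset\C^N$ and every $n\geq1$ there exists $P\in\cH_n^N$ with $|P|\leq1$ on $K$ and
\begin{equation}\label{pointwise}
\Phi_n\leq eNn^{N-1}|P|\quad\hbox{on }\C^N.
\end{equation}
Hence
$$e_n(K)\leq E_n(K)\leq e_n(K)+\frac{(N-1)\log n+\log(eN)}{n}.$$
We always have $E_n(K)\to0$. If $V_K$ is H\"older continuous, then $E_n(K)=O(\log n/n)$.
\end{theorem}

Both rates are optimal. Moreover, the rate $1/n$ fails if either convexity or the restriction $N=2$ is dropped.

\begin{theorem}\label{lower}
\begin{itemize}
\item[(i)] If $K\subset\C^2$ and $\rho_K(1,\cdot)$ is $C^2$ with positive Laplacian near some point (e.g., if $K$ is a ball), then $\liminf nE_n(K)>0$.
\item[(ii)] For each $k\geq1$ there is a set $K\subset\C^2$ with $\rho_K$ of class $C^k$ off the origin and $\limsup nE_n(K)/\log n>0$.
\item[(iii)] For each $N\geq3$ there is a convex $K\subset\C^N$ with
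$$E_n(K)\geq\frac{N-2}{4}\,\frac{\log n}{n}-O(1/n).$$
This remains true if any fixed number of polynomials is allowed.
\end{itemize}
\end{theorem}

The exact worst-case orders of $E_n(K)$ are therefore as follows:
$$\begin{array}{l|cc}
 & K\hbox{ convex} & V_K\hbox{ H\"older}\\ \hline
N=2 & 1/n & \log n/n\\
N\geq3 & \log n/n & \log n/n
\end{array}$$

The upper bounds pass to the Monge-Amp\`ere measures, with no assumption on $\partial K$. Put
$$\tilde u:=\frac1n\log^+|P|,\qquad U:=\frac1n\log\max_j|P_j-1|.$$

\begin{theorem}\label{measures}
Let $P\in\cH_n^N$ satisfy $|P|\leq1$ on $K$ and $\eps:=\eps(P)\leq1$. Then $|U-V_K|\leq\eps+1/n$ wherever $|\rho_K|\geq\eps+1/n$. After multiplying the $P_j$ by suitable unimodular constants, we have
$$\Bigl|\int f\,(dd^cU)^N-\int f\,(dd^cV_K)^N\Bigr|\leq C_K\|f\|_{C^2}\Bigl(\eps+\frac1n\Bigr),\qquad f\in C^2_0(\C^N).$$
The same estimate holds for $(dd^c\tilde u)^N$.
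\end{theorem}

Theorems \ref{general} and \ref{measures} contain Theorem 1.1 of \cite{BLL} and remove its hypothesis of strict pseudoconvexity. Since the constant in Theorem \ref{main} is absolute, we also obtain a result in one variable.

\begin{corollary}\label{cor}
For every convex function $u$ on a convex domain $\Omega\subset\C$ there are holomorphic functions $f,g$ on $\Omega$ with $C^{-1}e^u\leq\max[|f|,|g|]\leq e^u$.
\end{corollary}

We comment on earlier work. Nivoche \cite{Ni} obtained lemniscate theorems in $\C^N$ using proper polynomial maps with most of their zeros in the approximating polyhedron, and refined them for balanced sets. Rashkovskii and Zakharyuta \cite{RZ} constructed homogeneous special polyhedra for Reinhardt domains. These results are qualitative.

The rate $1/n$ is known under curvature assumptions. With a bounded number of polynomials it is due to Aleksandrov \cite{Al} for the ball, following Ryll and Wojtaszczyk \cite{RW}, and to Kot \cite{Kot} for strictly convex circled domains with $C^2$ boundary. With exactly $N$ polynomials, it follows for smooth strictly pseudoconvex circled domains from the transversality theory of Donaldson \cite{Do} and Auroux \cite{Au}. These arguments work at the single scale $n^{-1/2}$, with bounds depending on the domain. A general norm involves all scales between $1/n$ and $1$, and the main difficulty is to avoid a loss at each of them.

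Corollary \ref{cor} may be compared with the theorem of Abakumov and Doubtsov \cite{AD} on radial weights in the disk. It is also related to approximation by a single function $\log|f|$ in \cite{Yu}, \cite{LM}, on which \cite{BLL} is based.

Section 2 contains the proof of Theorem \ref{general}. Theorem \ref{main} and its corollary are proved in section 3, Theorem \ref{measures} in section 4, and Theorem \ref{lower} in section 5.

\section{\bf Reduction to $N$ polynomials.}

The polynomials in Theorem \ref{general} are chosen, like Fekete polynomials, by an extremal property. We use the principle that a maximum point of a polynomial lies far from its zeros; see \cite{GKP} for its role in plank problems.

The resultant ${\rm Res}$ is a homogeneous polynomial on $\cH_n^N$ of degree $k=Nn^{N-1}$. It vanishes exactly at those $P$ which have a zero other than the origin (\cite{GKZ}, Chapter 13). Let $P$ maximize $|{\rm Res}|$ subject to $|P|\leq1$ on $K$. Given $x\neq0$, choose $H\in\cH_n$ with $\|H\|_K=1$ and $H(x)=\Phi_n(x)$, and set
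$$g(\zeta):={\rm Res}\Bigl(P-\zeta H\frac{P(x)}{|P(x)|}\Bigr),\qquad\eta:=\frac{|P(x)|}{\Phi_n(x)}.$$
Then $g(\eta)=0$ and $g(0)\neq0$. By maximality and homogeneity,
$$|g(\zeta)|\leq(1+|\zeta|)^k|g(0)|\leq e|g(0)|\quad\hbox{for }|\zeta|\leq1/k.$$
If $\eta<1/k$, the Schwarz lemma gives $|g(0)|\leq ek\eta|g(0)|$. In either case $\eta\geq1/(ek)$, which is (\ref{pointwise}).

It remains to estimate $e_n(K)$. We have $\rho_K=\sup_n\frac1n\log\Phi_n$ (\cite{Kl}, Theorem 5.1.6) and $\Phi_{n+m}\geq\Phi_n\Phi_m$. Dini's theorem on the unit sphere gives $e_{j!}(K)\to0$. Since $ne_n(K)$ is finite and subadditive, $e_n(K)\to0$.

Suppose that $V_K$ is H\"older continuous with exponent $\alpha$. The set $D=\{\rho_K<0\}$ is a bounded, balanced, pseudoconvex domain. By the Ohsawa-Takegoshi theorem \cite{OT}, an $L^2$ holomorphic function on the intersection of $D$ with a complex line extends to $D$, the $L^2$ norm increasing by a factor depending only on $N$ and the diameter of $D$. Given $x\in\partial K$, extend $\lambda x\mapsto\lambda^n$, and let $H$ be the homogeneous part of degree $n$ of the extension. Homogeneous parts are orthogonal in $L^2(D)$, so $H(x)=1$ and $\int_D|H|^2\leq C_K$. The distance from $e^{-1/n}K$ to $\partial D$ is at least $c_Kn^{-1/\alpha}$. By the mean value inequality,
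$$\|H\|_K=e\|H\|_{e^{-1/n}K}\leq C_Kn^{N/\alpha}.$$
Thus $e_n(K)=O(\log n/n)$, and Theorem \ref{general} is proved.

\section{\bf Approximation of norms on $\C^2$.}

In this section $c$ and $C$ denote positive absolute constants, and $a\asymp b$ means $cb\leq a\leq Cb$. Choosing an Auerbach basis, we assume that
$$\max[|z_1|,|z_2|]\leq\|z\|\leq|z_1|+|z_2|.$$
For a homogeneous polynomial, or pair of polynomials, $H$ of degree $k$, put
$$[H]:=|H|/\|\cdot\|^k.$$
This is a function on $\PP^1$. We must find a pair $P$ of degree $n$ with $[P]\asymp1$.

Let $d\leq1$ be the chordal distance on $\PP^1$ and $\BB(x,r)$ the corresponding disks. We identify $t\in\C$ with $(1,t)$ and write $B(x,r)$ for Euclidean disks.

Let $\cL$ be the convex set of linear forms $\ell$ with $[\ell]\leq1$. The functions $[\ell]$, $\ell\in\cL$, are Lipschitz with an absolute constant. If $\ell\wedge\ell'$ denotes the determinant of two forms, then
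\begin{equation}\label{det}
\Bigl|\frac{\ell'}{\ell}(z)-\frac{\ell'}{\ell}(x)\Bigr|\asymp\frac{|\ell\wedge\ell'|\,d(z,x)}{[\ell](z)\,[\ell](x)}.
\end{equation}
Fix an integer $m\geq m_0$, where $m_0$ is a large absolute constant. For $\ell\in\cL$ and a finite nonempty set $F\subset\cL$, define
$$\delta_\ell:=-m\log[\ell]\geq0,\qquad w_F:=\max_{\ell\in F}[\ell],\qquad\frac1{r_F}:=1+m\max_{\ell,\ell'\in F}|\ell\wedge\ell'|.$$

\subsection{Outline of the proof}

{\em Step 1}: We construct localized polynomials. Such polynomials, combined with powers of supporting functionals, also appear in real homogeneous approximation on convex bodies; see \cite{To}, \cite{Co}.

\begin{lemma}\label{local}
Suppose that $\delta_\ell(x)\leq C_0\leq m$ for all $\ell\in F$. Then, with constants depending only on $C_0$:
\begin{itemize}
\item[(i)] $[\ell]\geq c$ and $w_F^m\leq C[\ell]^m$ on $\BB(x,cr_F)$, for every $\ell\in F$;
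\item[(ii)] there is $\varphi\in\cH_m$ with $[\varphi]\geq cw_F^m$ on $\BB(x,cr_F)$ and
$$[\varphi]\leq Cw_F^m\bigl(1+d(\cdot,x)/r_F\bigr)^{-1}\quad\hbox{on }\PP^1.$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $[\ell](x)\geq1/e$ and $r_F\leq1$, so $[\ell]\geq c$ on $\BB(x,cr_F)$. By (\ref{det}), $|\ell'/\ell|\leq1+C/m$ there for $\ell,\ell'\in F$. This gives (i).

Take $\ell,\ell'\in F$ with $|\ell\wedge\ell'|$ maximal. Let $\lambda,\lambda'$ be their multiples which equal $1$ at a unit vector representing $x$, and put
$$\varphi:=\frac1{m+1}\sum_{i=0}^m\lambda^i\lambda'^{\,m-i}.$$
Then $[\varphi]\leq Cw_F^m$. The decay follows from $(m+1)(\lambda-\lambda')\varphi=\lambda^{m+1}-\lambda'^{\,m+1}$ and $[\lambda-\lambda']\asymp|\ell\wedge\ell'|\,d(\cdot,x)$. On $\BB(x,cr_F)$ we have $|\lambda'/\lambda-1|\leq1/(4m)$, and hence $|\varphi|\geq|\lambda|^m/2$.
\end{proof}

{\em Step 2}: We select a family of localized polynomials with bounded overlap. This step uses the geometry of convex sets in the plane.

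\begin{lemma}\label{family}
Let $\nu=6m+2$. There are finitely many $h_j\in\cH_\nu$ and finite nonempty sets $F_j\subset\cL$ such that the functions $b_j:=[h_j]$ satisfy, on $\PP^1$:
\begin{itemize}
\item[(a)] $\max_jb_j\geq1$ and $\sum_jb_j\leq J$, where $J$ is an absolute integer;
\item[(b)] $b_j\leq Cw_{F_j}^{6m}$;
\item[(c)] if $b_j(z)\geq1/2$, then $\delta_\ell(z)\leq C$ for all $\ell\in F_j$.
\end{itemize}
\end{lemma}

{\em Step 3}: We assemble this family into two polynomials.

\begin{lemma}\label{assemble}
There is an absolute integer $A$ such that, whenever $4m\leq n'\leq5m$, there is a pair $P$ of degree $A\nu+n'$ with $[P]\asymp1$.
\end{lemma}

{\em Step 4}: Given $n$, let $m$ be the largest integer with $(6A+4)m+2A\leq n$, and put $n'=n-A\nu$. If $n$ exceeds an absolute constant, then $m\geq m_0$ and $4m\leq n'\leq5m$, so Lemma \ref{assemble} applies. For the remaining $n$, the pair $(z_1^n,z_2^n)$ suffices. Dividing by $\max[P]$ gives Theorem \ref{main}.

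To deduce Corollary \ref{cor}, write $u=\sup_{j\geq1}\Re(\alpha_jt+\beta_j)$. The affine case is trivial, so we may assume $\alpha_1\neq\alpha_2$. Apply Theorem \ref{main} to the norm
$$\|z\|=\max_{j\leq M}|e^{\beta_j/n}(z_1+\alpha_jz_2/n)|.$$
As $n\to\infty$, $\|(1,t)\|^n\to\max_{j\leq M}|e^{\alpha_jt+\beta_j}|$ locally uniformly. Now use Montel's theorem, first as $n\to\infty$ and then as $M\to\infty$.

\subsection{Proof of Lemma \ref{family}.}

For each $y\in\C$ fix $\ell_y\in\cL$ with $[\ell_y](y)=1$, and write $\delta_y:=\delta_{\ell_y}$.

\medskip\noindent{\bf a.} \underline{Three elementary facts.}
Let $\ell,\ell'\in\cL$, $|x|\leq4$ and $[\ell](x)\geq1/2$. The M\"obius map
\begin{equation}\label{chart}
\psi(t):=(t-x)\ell(x)/\ell(t)
\end{equation}
satisfies $\psi'(t)=1+O(|t-x|)$ for $|t-x|\leq c$. The vector $(1,t)/\ell(t)$ is an affine function of $\psi(t)$. Thus both $f=e^{\delta_\ell/m}$ and $f=|\ell'/\ell|$ are convex functions of $\psi$. If $(|y-x|+r)^2\leq cr$ and $0<s\leq1$, it follows that
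\begin{equation}\label{cone}
f\leq(1-s)f(x)+s\sup_{B(y,r)}f\quad\hbox{on }B\bigl(x+s(y-x),sr/2\bigr).
\end{equation}
Indeed, for $t$ in this disk,
$$\psi^{-1}(\psi(t)/s)=x+(t-x)/s+O\bigl((|y-x|+r)^2\bigr)\in B(y,r).$$

Next let $|y|\leq4$ and $r\leq c$. Suppose that $\delta_\ell\leq2$ on $B(y,r)$ and that $\delta_{\ell'}\leq3$ at some point of $B(y,r/2)$. The function $e^{-2/m}\ell'/\ell$ is bounded by $1$ on $B(y,r)$ and has modulus at least $e^{-5/m}$ at that point. The Schwarz-Pick lemma gives $|\ell\wedge\ell'|\leq C/(mr)$. By (\ref{det}),
\begin{equation}\label{harnack}
\Bigl|\frac{\ell}{\ell'}(t)\Bigr|\leq1+\frac Cm\Bigl(1+\frac{|t-y|}r\Bigr),\qquad|t-y|\leq c.
\end{equation}
In particular $\delta_{\ell'}\leq C$ on $B(y,r)$. Taking $\ell'=\ell_y$ and using (\ref{cone}) with $x=y$, we obtain an absolute $c_0\in(0,1)$ such that
\begin{equation}\label{support}
\delta_\ell\leq2\hbox{ on }B(y,r)\quad\Longrightarrow\quad\delta_y\leq1\hbox{ on }B(y,c_0r).
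\end{equation}

The third fact says that a planar convex set is thick away from the ends of a diameter.

\medskip\noindent{\bf Claim 1.} {\em Let $S\subset\C$ be compact and convex, with $0\in S$. Suppose that the ends $T_1,T_2$ of a diameter satisfy $|T_i|\geq\alpha$, and that $S\supset B(v,\beta)$ with $|v|,\beta\leq\alpha$. Then, for $0<\rho\leq\beta/3$, the set $S\cap\overline{B}(0,\rho)$ contains a disk of radius $\rho/12$.}

\begin{proof}
By Blaschke's theorem, the inradius of a planar convex set is at least a third of its minimal width \cite{YB}. If the claim fails, we may therefore rotate so that $|\Im t|<\rho/4$ on $S\cap\overline B(0,\rho)$. The unit vectors $u_i=T_i/|T_i|$ then satisfy $|\Im u_i|<1/4$. They make an angle of at least $\pi/3$, because $T_1T_2$ is the longest side of the triangle $0T_1T_2$. Hence their real parts have opposite signs.

It follows that $v'=v/3+su_i$ is purely imaginary for some $i$ and some $s\in[0,2\alpha/3]$. By convexity $S\supset\overline B(v',\beta/3)$. Thus $S$ contains $i\rho$ or $-i\rho$, a contradiction.
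\end{proof}

\noindent{\bf b.} \underline{The selection.}
Let $S_y:=\{\delta_y\leq2\}\subset\PP^1$. Its image under the map (\ref{chart}), with $\ell=\ell_y$ and $x=y$, is compact and convex. Fix a diameter of this image, and call the two corresponding points of $S_y$ the {\it tips} of $y$. For $r>0$ choose
$$\kappa=\kappa(y,r)\in\{40/c_0,\ 40/c_0+10,\ 40/c_0+20\}$$
so that each tip $T$ is either {\it inner}, meaning $|T-y|\leq(\kappa-5)r$, or {\it outer}, meaning $|T-y|\geq(\kappa+5)r$. This is possible because each tip excludes at most one value.

Fix a sufficiently small absolute dyadic number $r_*$. Consider the half-open dyadic squares of side $r_*$ which meet $\{|t|\leq1\}$, together with their dyadic subsquares. Such a square $Q$, of side $r$, is {\it heavy} if $r=r_*$, or if no $\ell\in\cL$ satisfies $\delta_\ell\leq1$ on the $2r/c_0$-neighborhood of $Q$. Ancestors of heavy squares are heavy. Squares of side less than $c/m$ are not, so there are finitely many heavy squares.

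A {\it cell} is a pair $(Q,y)$, where $Q$ is a heavy square of side $r$ and
$$\delta_y\leq1\hbox{ on }B(y,r),\qquad Q\subset B(y,\kappa(y,r)r).$$
In particular $|y|\leq2$. A cell $(Q',y')$ {\it covers} $(Q,y)$ if $Q\subset Q'$ and
\begin{equation}\label{cover}
\hbox{for every }\tau\in(0,1],\quad\delta_{y'}\leq2+\tau\ \hbox{ at some point of }B\Bigl(y,\frac r{100\tau}\Bigr).
\end{equation}
Note that (\ref{cover}) holds if $\delta_{y'}(y)\leq2$.

We go through the heavy squares in order of decreasing side. For each $Q$, as long as some cell $(Q,y)$ is not covered by a cell already selected, we select one such cell. The points selected for a given $Q$ are $r$-separated, so there are at most $C$ of them. At the end every cell is covered by a selected one.

Denote the selected cells by $(Q_j,y_j)$ and their sides by $r_j$. Write $\ell_j:=\ell_{y_j}$ and $\delta_j:=\delta_{y_j}$. Then
\begin{equation}\label{covering}
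\hbox{for each }|t|\leq1\hbox{ there is }j\hbox{ with }t\in Q_j\hbox{ and }\delta_j(t)\leq C.
\end{equation}
To see this, let $Q$ be the smallest heavy square containing $t$, and $r$ its side. Its child containing $t$ is not heavy, so some $\delta_\ell$ is at most $1$ on $B(t,r/c_0)$. By (\ref{support}), $(Q,t)$ is a cell. Take a selected cell covering it, and apply (\ref{cover}) with $\tau=1$ together with (\ref{harnack}).

Let $\theta_j(z)$ be the minimum of $1$ and the numbers $d(z,T)/r_j$, where $T$ runs over the outer tips of the $j$-th cell. In {\bf c}--{\bf e} we prove that
\begin{equation}\label{sum}
\sum_je^{-\delta_j(z)}\Bigl(1+\frac{d(z,y_j)}{r_j}\Bigr)^{-3}\theta_j(z)\leq C,\qquad z\in\PP^1.
\end{equation}
If $|z|>3$, there are at most $Cr^{-2}$ terms with $r_j=r$, each at most $Cr^3$, and (\ref{sum}) follows. So fix $z$ with $|z|\leq3$.

\medskip\noindent{\bf c.} \underline{Chains.}
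Ignore the cells with $\delta_j(z)=\infty$. Divide the other selected cells into {\it classes} according to two data: the integer part $q$ of $\delta_j(z)$, and the square $\Gamma$ of a fixed grid of mesh $1/100$ which contains $(y_j-z)/r_j$. For a given class put
$$R:=R_0\bigl(1+\sup_{v\in\Gamma}|v|\bigr),$$
where $R_0$ is a large absolute constant. Its members satisfy $Q_j\cup B(y_j,r_j)\subset B(z,Rr_j)$.

A class has at most $C$ members with any given side. After discarding $C\log R$ members, we can split it into at most $C\log R$ {\it chains}. By a chain we mean a subfamily which, numbered $1,\dots,M$, satisfies
$$r_1\leq R^{-4},\qquad r_{a+1}\leq R^{-4}r_a.$$
We shall show that for each chain
\begin{equation}\label{chain}
\sum_{a=1}^M\theta_a(z)\leq C.
\end{equation}
A class then contributes at most $Ce^{-q}R^{-3}\log R$ to (\ref{sum}). This is summable over $q$ and $\Gamma$, so (\ref{sum}) will follow.

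In a chain we have
\begin{equation}\label{flat}
\delta_a\leq2\hbox{ on }B(y_b,r_b/4)\quad\hbox{and}\quad Q_b\not\subset Q_a,\qquad a<b.
\end{equation}
Indeed, $f=|\ell_b/\ell_a|=e^{(\delta_a-\delta_b)/m}$ is at most $e^{1/m}$ at $z$ and on $B(y_a,r_a)$. For $s=r_b/r_a$, the point $z+s(y_a-z)$ is within $r_b/50$ of $y_b$. By (\ref{cone}), $\delta_a\leq\delta_b+1\leq2$ on $B(y_b,r_b/4)$. If $Q_b\subset Q_a$, cell $a$ would cover cell $b$, which could not then have been selected.

\medskip\noindent{\bf d.} \underline{A counting argument.}

\medskip\noindent{\bf Claim 2.} {\em Let $i$ be an index in a chain and $\cA$ a set of indices $a>i$. Suppose that for each $a\in\cA$ there is a point $x_a$ such that
\begin{itemize}
\item $\delta_i\leq2$ on $B(x_a,r_a/4)$;
\item $(Q,x_a)$ is a cell for every heavy $Q$ of side $r_a$ which meets $B(z,r_a)$.
\end{itemize}
Then $\#\cA\leq G$, where $G$ is an absolute integer.}

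\begin{proof}
We first find $\cA'\subset\cA$ with $\#\cA'\geq(\#\cA)^{1/4}/3$ such that
\begin{equation}\label{same}
Q_b,Q_{b'}\hbox{ lie in one dyadic square of side }r_a\quad\hbox{if }a<b<b'\hbox{ in }\cA'.
\end{equation}
Recall that $Q_b\subset B(z,r_a/4)$ for $b>a$. Let $\xi_a$ be a multiple of $r_a$ nearest to $\Re z$, and divide $\cA$ into maximal runs of successive elements with the same $\xi_a$.

If some run has at least $\sqrt{\#\cA}$ elements, keep at least half of that run, with all squares on one side of the line $\Re t=\xi_a$. Otherwise keep one element from every second run. In the latter case, between any two kept elements $a<b$ there is an $a'\in\cA$ with $\xi_{a'}\neq\xi_a$. This forces $|\Re z-\xi_a|\geq r_{a'}/2$, while all squares after $a'$ lie in $B(z,r_{a'}/4)$.

In both cases we keep at least $\sqrt{\#\cA}/2$ elements, and for kept $a<b<b'$ the squares $Q_b,Q_{b'}$ lie in one vertical dyadic strip of width $r_a$. Repeating with imaginary parts gives $\cA'$.

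Let $\omega$ be the last element of $\cA'$. For each other $a\in\cA'$, let $Q_a'$ be the dyadic square of side $r_a$ containing $Q_\omega$. It is heavy and meets $B(z,r_a)$. Thus $(Q_a',x_a)$ is a cell, and $|x_a-z|\leq Cr_a$. Let $k=k(a)$ be a selected cell covering it. By (\ref{cover}) with $\tau=1$, we may apply (\ref{harnack}) to $\ell_i,\ell_k$ and the disk $B(x_a,r_a/4)$. Since $e^{\delta_k/m}=e^{\delta_i/m}|\ell_i/\ell_k|$, (\ref{flat}) then gives
\begin{equation}\label{kbound}
\delta_k(y_\omega)\leq C,\qquad e^{\delta_k/m}\leq1+CR/m\quad\hbox{on }B(y_a,r_a/4).
\end{equation}

There are at most $C$ distinct cells $k(a)$. Indeed, they all satisfy $Q_k\supset Q_\omega$, $|y_k-y_\omega|\leq Cr_k$ and $\delta_k(y_\omega)\leq C$. Carry out the classification of {\bf c} with $y_\omega$ in place of $z$. Apart from $C$ exceptions, these cells lie in at most $C$ chains. Their squares are nested, so by (\ref{flat}) each chain contains at most one of them.

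It now suffices to show that three indices $a<b<b'$ cannot have the same $k$. Suppose they do. By (\ref{same}), $Q_b\subset Q_a'\subset Q_k$, and $k$ was selected before $b$ because $r_k>r_b$. We show that $k$ covers $(Q_b,y_b)$, which is a contradiction.

Since $k$ covers $(Q_{b'}',x_{b'})$, for each $\tau\in(0,1]$ there is a point $p_\tau$ with
$$\delta_k(p_\tau)\leq2+\tau,\qquad|p_\tau-x_{b'}|<r_{b'}/(100\tau).$$
If $\tau\leq R^{-2}$, then
$$|p_\tau-y_b|\leq\frac{r_{b'}}{100\tau}+2Rr_b<\frac{r_b}{100\tau},$$
as (\ref{cover}) requires. For $\tau>R^{-2}$ we show that the point $y_b$ itself works. Put $\tau_0=R^{-2}/2$, $p=p_{\tau_0}$ and $s=r_b/r_a\leq R^{-4}$. Then $|p-z|\leq R^2r_{b'}\leq R^{-2}r_b$, so $y_b$ is within $r_b/8$ of $p+s(y_a-p)$. By (\ref{cone}) and (\ref{kbound}),
$$e^{\delta_k(y_b)/m}\leq e^{(2+\tau_0)/m}+CR^{-3}/m.$$
Hence $\delta_k(y_b)\leq2+\tau_0+CR^{-3}\leq2+R^{-2}$, and the claim is proved.
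\end{proof}

\noindent{\bf e.} \underline{Proof of (\ref{chain}).}
We may assume that $b:=M-G-2\geq1$. We assert that for every $a\leq b$ some tip of $y_a$ lies in $B(z,r_b)$.

Suppose not. Let $\psi$ be the map which defines the tips of $y_a$; we have $|\psi'-1|<1/100$ on $B(z,Rr_a)$. By (\ref{flat}), the convex set $S=\psi(S_{y_a})-\psi(y_M)$ contains $0$. The ends of its chosen diameter have modulus at least $\alpha:=r_b/2$. It also contains a disk of radius $r_a/2$ centered within $2Rr_a$ of $0$. Contracting this disk towards $0$, we see that Claim 1 applies with $\beta=r_b/(8R)$.

For $b<j<M$, take $\rho=24r_j/c_0$ in Claim 1. We obtain a point $x_j$ with
$$\delta_a\leq2\hbox{ on }B(x_j,r_j/c_0),\qquad|x_j-z|\leq31r_j/c_0.$$
By (\ref{support}), and since $\kappa\geq40/c_0$, these $G+1$ indices satisfy the hypotheses of Claim 2 with $i=a$. This contradiction proves the assertion.

Suppose that the tip so obtained is inner and that $a>1$. Every square of side $r_a$ meeting $B(z,r_a)$ lies within $4r_a$ of the tip, hence in $B(y_a,\kappa r_a)$. Claim 2, with $i=1$ and $x_a=y_a$, shows that there are at most $G$ such indices. If the tip is outer, then $\theta_a(z)\leq r_b/r_a$, and these numbers have sum at most $2$. The sum in (\ref{chain}) is therefore at most $2G+5$.

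\medskip\noindent{\bf f.} \underline{The polynomials.}
Fix a selected cell and drop the index $j$. We first choose a second form $\ell'\in\cL$. If $r=r_*$, take $\ell'=\ell$.

If $r<r_*$, heaviness gives a point $x$ with $|x-y|\leq Cr$ and $\delta_y(x)=1$. The function $|\ell_x/\ell|$ equals $e^{1/m}$ at $x$ and is at most $1$ at $y$. By (\ref{det}), $m|\ell\wedge\ell_x|\geq c/r$. Multiply $\ell_x$ by a unimodular constant so that $\ell_x/\ell$ is positive at $x$. Let $\ell'$ be the convex combination of this form and $\ell$ for which $m|\ell\wedge\ell'|=\gamma/r$, where $\gamma$ is a small absolute constant. Then $|\ell'/\ell|\geq1$ at $x$, and (\ref{det}) gives $\delta_{\ell'}(y)\leq1$.

In both cases put $F=\{\ell,\ell'\}$, so that $r/(r_*+\gamma)\leq r_F\leq Cr$. Apply Lemma \ref{local} at $y$, with $C_0=1$, to obtain $\varphi$. Since $r_*$ and $\gamma$ are small, the disk in that lemma contains $Q$.

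For an outer tip $T$, let $L_T$ be a linear form vanishing at $T$ with $[L_T](y)=1$. Then $[L_T]\asymp d(\cdot,T)/d(y,T)$, and $T$ is at chordal distance at least $cr$ from $Q\cup\{y\}$. Consequently
$$[L_T]\geq c\hbox{ on }Q,\qquad[L_T]\leq C\Bigl(1+\frac{d(\cdot,y)}r\Bigr)\min\Bigl[1,\frac{d(\cdot,T)}r\Bigr].$$
If there are $p\leq2$ outer tips, set
$$h:=\ell^{m+2-p}\varphi^5\prod_TL_T\in\cH_\nu.$$
Then $[h]\leq Cw_F^{6m}$, and $[h]$ is at most $C$ times the corresponding term of (\ref{sum}). Also $[h]\geq ce^{-C\delta_y}$ on $Q$.

By (\ref{covering}), after multiplying all the $h_j$ by an absolute constant we have $\max_j[h_j]\geq1$ on $\{|t|\leq1\}$. Adjoin the family obtained by interchanging $z_1$ and $z_2$. Properties (a) and (b) now hold. Finally, $[h](z)\geq1/2$ implies $\delta_\ell(z)\leq C$ and $d(z,y)\leq Cr$, and then $\delta_{\ell'}(z)\leq C$ by (\ref{det}). This is (c). \qed

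\subsection{Proof of Lemma \ref{assemble}.}

Passing to $A$-th powers makes all but $2J$ members of the family exponentially small at any given point. For each set $I$ of at most $2J$ indices, we add a correction which matters only where the corresponding powers are comparable. In that region there is just one scale, and we can use a local perturbation in the spirit of \cite{Do}. We choose the perturbation with the Lov\'asz local lemma \cite{EL}.

\medskip\noindent{\bf Lemma A.} {\em Suppose that each of finitely many events has probability at most $p$, and is independent of a subfamily containing all but at most $\Delta\geq1$ of the other events. If $4p\Delta\leq1$, then with positive probability none of the events occurs.}
\medskip

Let $A$ be a large multiple of $(2J)!$. The constants $c,C$ below do not depend on $A$. For a set $I$ of indices with $1\leq\#I\leq2J$, put
$$F_I:=\bigcup_{i\in I}F_i,\qquad W_I:=\max_{i\in I}b_i,\qquad g_I:=\prod_{i\in I}h_i^{A/\#I},$$
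and write $w_I,r_I$ for $w_{F_I},r_{F_I}$. By induction on $s=\#I$ we construct pairs $P_I$ of degree $A\nu+n'$ such that
\begin{equation}\label{upper}
[P_I]\leq C[g_I]w_I^{n'}\quad\hbox{on }\PP^1,
\end{equation}
and such that $\Sigma_I:=\sum_{\emptyset\neq I'\subset I}P_{I'}$ satisfies
\begin{equation}\label{induct}
[\Sigma_I]\geq\eta_sW_I^A\quad\hbox{on }\{W_I\geq1\}.
\end{equation}
Here, with a sufficiently small absolute $c_1$,
$$t_1=1,\qquad\eta_s=c_1t_s^3A^{-2},\qquad t_{s+1}=(c_1\eta_s)^{s+1}.$$
For $s\leq2J$ these numbers are at least $A^{-C}$. We may thus assume $t_s\geq2^{-A}$.

\medskip\noindent{\bf a.} \underline{The form of the correction.}
Let
$$Z_I:=\{W_I\geq1\}\cap\bigl\{\min_{i\in I}b_i^A\geq t_sW_I^A\bigr\}.$$
On $Z_I$ we have $b_i\geq1/2$ for all $i\in I$. By (c), Lemma \ref{local} applies to $F_I$ at each $x\in Z_I$; let $\varphi_x$ be the resulting polynomial. Fix $\ell\in F_I$ and a maximal $cr_I$-separated set $X\subset Z_I$, and put $\sigma_x:=\varphi_x^4\ell^{n'-4m}$. Then
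\begin{equation}\label{sigma}
[\sigma_x]\leq Cw_I^{n'}\bigl(1+d(\cdot,x)/r_I\bigr)^{-4},\qquad[\sigma_x]\geq c\hbox{ on }Z_I\cap\BB(x,cr_I).
\end{equation}
We take
$$P_I:=g_I\sum_{x\in X}a_x\sigma_x,$$
with coefficients $a_x$ in the unit bidisk. Estimate (\ref{upper}) holds for every choice of them.

\medskip\noindent{\bf b.} \underline{Points outside $Z_I$.}
Suppose that $W_I(z)\geq1$ and $z\notin Z_I$. Then $s\geq2$, and $b_i^A<t_sW_I^A$ at $z$ for some $i\in I$. Every $I'\subset I$ containing $i$ has $[g_{I'}]\leq t_s^{1/s}W_I^A$ at $z$. Also $W_{I\setminus\{i\}}(z)=W_I(z)$. By induction, at $z$ we have
$$[\Sigma_I]\geq\bigl(\eta_{s-1}-C2^st_s^{1/s}\bigr)W_I^A\geq\tfrac12\eta_{s-1}W_I^A\geq\eta_sW_I^A.$$

\noindent{\bf c.} \underline{Points of $Z_I$.}
Consider the $\C^2$-valued rational function
$$\Psi:=\Sigma_I/(g_I\ell^{n'})$$
on $\PP^1$. Let $z\in Z_I$ and $i\in I$. By (b) and Lemma \ref{local}(i), $|h_i/\ell^\nu|\leq C$ on $\BB(z,cr_I)$, while $|h_i/\ell^\nu|\geq1/2$ at $z$. By Cauchy's estimate, $|h_i/\ell^\nu|^A$ varies by at most a bounded factor on $\BB(z,cr_I/A)$. For $I'\subset I$ we have $|g_{I'}/g_I|\leq1/t_s$ at $z$. Hence (\ref{upper}) gives $|\Psi|\leq C/t_s$ on $\BB(z,cr_I/A)$.

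Let $0<\eta<1$. A second use of Cauchy's estimate shows that, for all choices of the coefficients,
\begin{equation}\label{lip}
|\Psi(z)-\Psi(z')|\leq\eta\quad\hbox{if }z\in Z_I,\ d(z,z')\leq\eps r_I,\qquad\eps:=c\eta t_s/A.
\end{equation}
Let $Y$ be a maximal $\eps r_I$-separated subset of $Z_I$. For $y\in Y$, obtain $\Psi^*(y)$ from $\Psi(y)$ by omitting the terms with $x\in X$ and $d(x,y)>Dr_I$, where $D=C\eta^{-1/2}$. By (\ref{sigma}), $|\Psi(y)-\Psi^*(y)|\leq\eta$.

Choose the $a_x$, $x\in X$, independently and uniformly in the bidisk. Some $a_x$ enters $\Psi^*(y)$ with a scalar factor of modulus at least $c$. Thus the event $|\Psi^*(y)|<3\eta$ has probability at most $p=C\eta^4$. It is independent of the family of events with $d(y,y')>2Dr_I$, and the number of remaining points $y'\in Y$ is at most
$$\Delta=C(D/\eps)^2=CA^2\eta^{-3}t_s^{-2}.$$
Lemma A applies with $\eta=ct_s^2A^{-2}$. We get coefficients for which $|\Psi|\geq2\eta$ on $Y$, and so, by (\ref{lip}), $|\Psi|\geq\eta$ on $Z_I$. There
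$$[\Sigma_I]=|\Psi|\,[g_I]\,[\ell]^{n'}\geq c\eta t_sW_I^A\geq\eta_sW_I^A.$$
This completes the induction.

\medskip\noindent{\bf d.} \underline{Summation.}
Put $P:=\sum_{1\leq\#I\leq2J}P_I$. Fix $z\in\PP^1$, let $W=\max_jb_j(z)\in[1,J]$, and let $I=\{i:b_i(z)\geq W/2\}$. By (a), $\#I\leq2J$. At $z$, every $I'$ with $1\leq\#I'\leq2J$ satisfies
$$[g_{I'}]\leq W^A\prod_{i\in I'}(b_i/W)^{A/(2J)}\leq W^A\prod_{i\in I'}b_i.$$
If $I'\not\subset I$, the last bound improves by the factor $2^{1-A/(2J)}$. Moreover $\sum_{I'}\prod_{i\in I'}b_i\leq\prod_j(1+b_j)\leq e^J$. From (\ref{upper}) and (\ref{induct}),
$$\bigl(\eta_{2J}-C2^{-A/(2J)}\bigr)W^A\leq[P](z)\leq CW^A.$$
Since $\eta_{2J}\geq A^{-C}$, we can fix an absolute $A$ for which the left side is at least $\eta_{2J}/2$. \qed

\section{\bf Rate of convergence of the Monge-Amp\`ere measures.}

We prove Theorem \ref{measures}. Here $dd^c=2i\partial\bar\partial$, and constants may depend on $K$.

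Where $\rho_K\geq\eps+1/n$ we have $|P|\geq2$, and where $\rho_K\leq-1/n$ we have $|P|\leq1/2$. In both regions $|U-\tilde u|\leq(\log2)/n$. This gives the first assertion.

Since $P^{-1}(0)=\{0\}$, the map $P:\C^N\to\C^N$ is proper, of degree $n^N$. For a continuous function $f$, define
$$f_*(a):=n^{-N}\sum_{P(z)=a}f(z),$$
counting multiplicities. This function is continuous, and it is psh if $f$ is. Let $\langle f\rangle$ be its mean over the torus $\T^N$. For $a\in\T^N$ put $U_a=\frac1n\log|P-a|$. Pulling back by $P$ the Monge-Amp\`ere measures of $\log\max_j|\zeta_j-a_j|$ and $\log^+\max_j|\zeta_j|$, we have
\begin{equation}\label{pull}
\int f\,(dd^cU_a)^N=(2\pi)^Nf_*(a),\qquad\int f\,(dd^c\tilde u)^N=(2\pi)^N\langle f\rangle.
\end{equation}

Let $v$ be a continuous psh function with Lipschitz constant $L$ on a fixed ball containing $2eK$. For $a\in\T^N$ we have $P^{-1}(a)\subset eK$ and $P^{-1}(2a)=2^{1/n}P^{-1}(a)$. Therefore
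$$|v_*(2a)-v_*(a)|\leq CL/n.$$
Let $v_*$ attain its maximum $M$ over $\T^N$ at $a_0$. The Poisson kernel $p$ of the polydisk of radius $2$ at $a_0$ is at least $3^{-N}$. With $db$ the normalized Haar measure,
$$M\leq\int_{\T^N}v_*(2b)p(b)\,db\leq\int_{\T^N}v_*(b)p(b)\,db+\frac{CL}n.$$
Since $M-v_*\geq0$ on $\T^N$, it follows that
\begin{equation}\label{onesided}
v_*(a)-\langle v\rangle\leq M-\langle v\rangle\leq CL/n,\qquad a\in\T^N.
\end{equation}

Put $\chi=\sum_j|z_j|^2$, and choose $a\in\T^N$ to maximize $\chi_*$. This choice does not depend on $f$. If $f$ is real with small $C^2$ norm, both functions $\chi\pm f$ are psh. Applying (\ref{onesided}) to them, and using $\chi_*(a)\geq\langle\chi\rangle$, we get $\pm(f_*(a)-\langle f\rangle)\leq C/n$. Thus for all $f$,
$$|f_*(a)-\langle f\rangle|\leq C\|f\|_{C^2}/n.$$
Replacing $P_j$ by $P_j/a_j$ turns $U_a$ into $U$ and leaves $\tilde u$ unchanged. By (\ref{pull}), it remains to compare $(dd^c\tilde u)^N$ with $(dd^cV_K)^N$.

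Both measures are supported in $eK$, so we may cut $f$ off outside a fixed ball. Integration by parts gives
$$\int f\bigl[(dd^c\tilde u)^N-(dd^cV_K)^N\bigr]=\sum_{j=0}^{N-1}\int(\tilde u-V_K)\,dd^cf\wedge(dd^c\tilde u)^j\wedge(dd^cV_K)^{N-1-j}.$$
By the Chern-Levine-Nirenberg inequalities (see \cite{Kl}), this is at most $C\eps\|f\|_{C^2}$ in absolute value. \qed

\section{\bf Lower bounds.}

The three examples below prove the three parts of Theorem \ref{lower}.

\medskip\noindent{\bf Example 1.}
Suppose that $u=\rho_K(1,\cdot)$ is $C^2$ near $t_0$ and that $\Delta u(t_0)=4\alpha>0$. There are polynomials $q_n$ such that
$$nu(t_0+t/\sqrt n)-\Re q_n(t)\to\alpha|t|^2$$
locally uniformly. Suppose that pairs $P^{(n)}$ of degree $n$ satisfy $n\eps(P^{(n)})\to0$ along a subsequence. Then a further subsequence of $e^{-q_n(t)}P^{(n)}(1,t_0+t/\sqrt n)$ converges to a pair of entire functions $f,g$ with $\max[|f|,|g|]=e^{\alpha|t|^2}$. One of $\log|f|$, $\log|g|$ equals $\alpha|t|^2$ on a nonempty open set. This is impossible, since $|t|^2$ is not harmonic.

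\medskip\noindent{\bf Example 2.}
Let $\lambda$ be a smooth convex function on $\R$ with $\lambda(s)=\max[s,0]$ for $|s|\geq1$. For $j\geq1$ put
$$n_j=2^{2^j},\qquad r_j=n_j^{-1/(k+1)},\qquad a_j=\frac1{2n_j}-\frac1{2n_{j+1}},$$
and let $r_0=1$, $a_0=1-1/(2n_1)$. Since $\sum a_jr_j^{-k}<\infty$, the subharmonic function
$$u(t):=\sum_{j\geq0}a_j\lambda(\log|t/r_j|)$$
is of class $C^k$. For large $|t|$ it equals $\log|t|$ plus a constant. Hence $\rho(z)=\log|z_1|+u(z_2/z_1)$ extends to a logarithmically homogeneous psh function, of class $C^k$ off the origin. It is the Robin function of $K=\{\rho\leq0\}$.

Take $n=n_j$ with $j$ large, and set
$$t_0=\sqrt{r_jr_{j-1}},\qquad L=\frac{\log n}{4(k+1)}-1.$$
On the annulus $|\log|t/t_0||\leq L$ we have $nu(t)=nu(t_0)+\frac12\log|t/t_0|$. If a polynomial $p=\sum c_it^i$ satisfies $|p|\leq e^{nu}$, Cauchy's estimates on the two boundary circles give
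$$|c_i|t_0^i\leq e^{nu(t_0)}e^{-|i-1/2|L}.$$
Thus $|p(t_0)|\leq Ce^{-L/2}e^{nu(t_0)}$, and
$$nE_n(K)\geq ne_n(K)\geq\frac{\log n}{8(k+1)}-C.$$

\medskip\noindent{\bf Example 3.}
Let $N\geq3$, and let $K$ be the Lie ball, i.e., the convex hull of
$$\{e^{i\theta}x:\theta\in\R,\ x\in S^{N-1}\},$$
where $S^{N-1}\subset\R^N$ is the unit sphere. Constants now depend on $N$. The point $v=(1/2,i/2,0,\dots,0)$ belongs to $K$. It lies on $\partial K$, since $|z_1-iz_2|\leq1$ on $K$ with equality at $v$. Hence $gv\in\partial K$ for all $g\in SO(N)$.

Let $H\in\cH_n$ with $\|H\|_K\leq1$. Write $H=Y+(\sum z_j^2)H'$, where $Y$ belongs to the space $\mathcal Y_n$ of harmonic polynomials in $\cH_n$. This decomposition is orthogonal in $L^2(S^{N-1})$, taken with normalized measure. Thus $\|Y\|_2\leq1$. Also $H(gv)=Y(gv)$, since $\sum v_j^2=0$.

Expand $Y$ in monomials in $z_1-iz_2,z_1+iz_2,z_3,\dots,z_N$. Then $Y(v)$ is the coefficient of $Y_0=(z_1-iz_2)^n\in\mathcal Y_n$. Rotations in the first two coordinates show that $Y_0$ is orthogonal to the other monomials. Therefore $Y(v)=\langle Y,Y_0\rangle/\|Y_0\|_2^2$. The representation $\mathcal Y_n$ of $SO(N)$ is irreducible, so Schur's orthogonality relations give
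$$\int_{SO(N)}|H(gv)|^2\,dg=\frac{\|Y\|_2^2}{\|Y_0\|_2^2\dim\mathcal Y_n}.$$
Here $\dim\mathcal Y_n\asymp n^{N-2}$ and $\|Y_0\|_2^2=\int_{S^{N-1}}(x_1^2+x_2^2)^n\asymp n^{-(N-2)/2}$. The integral is thus at most $Cn^{-(N-2)/2}$.

Given $M$ such polynomials $H_1,\dots,H_M$, there is consequently a point of $\partial K$ at which
$$\max_j|H_j|\leq C\sqrt M\,n^{-(N-2)/4}.$$
This proves (iii).

\medskip\noindent{\bf Remark.}
One might hope that in $\C^2$ the factor in (\ref{pointwise}) is bounded for all $K$, as it is for convex sets. This is false. Let $K_0$ be the union of the circles $\{e^{i\theta}(1,\omega)\}$, where $\omega^{n+1}=1$. By Lagrange interpolation, the function $\Phi_n$ of $K_0$ satisfies
$$\Phi_n(1,t)=\frac{|t^{n+1}-1|}{n+1}\sum_\omega\frac1{|t-\omega|}\geq c|t^{n+1}-1|\log n,\qquad|t|=1.$$
On the other hand, if $H\in\cH_n$ and $\|H\|_{K_0}\leq1$, then $H(1,\cdot)$ has mean square at most $1$ on the unit circle. A factor $c\log n$ is therefore necessary. By continuity the same holds for the polynomial hull of a sufficiently small closed $\eps$-neighborhood of $K_0$, which is regular.

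We do not know the exact order of the best factor in (\ref{pointwise}) for general $K$. It lies between $\log n$ and $n$ if $N=2$, and between $n^{(N-2)/4}$ and $n^{N-1}$ if $N\geq3$.

\begin{thebibliography}{99}

\bibitem{AD} E. Abakumov and E. Doubtsov, Moduli of holomorphic functions and logarithmically convex radial weights, {\it Bull. Lond. Math. Soc.} {\bf 47} (2015), 519--532.

\bibitem{Al} A. B. Aleksandrov, Proper holomorphic mappings from the ball to the polydisk, {\it Dokl. Akad. Nauk SSSR} {\bf 286} (1986), 11--15.

\bibitem{Au} D. Auroux, Asymptotically holomorphic families of symplectic submanifolds, {\it Geom. Funct. Anal.} {\bf 7} (1997), 971--995.

\bibitem{BLL} T. Bloom, N. Levenberg and Yu. Lyubarskii, A Hilbert lemniscate theorem in $\C^2$, {\it Ann. Inst. Fourier} {\bf 58} (2008), 2191--2220.

\bibitem{Co} M. J. Colbrook, Homogeneous polynomial approximation on symmetric convex bodies: a proof of Kro\'o's conjecture, arXiv:2610.38877.

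\bibitem{Do} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, {\it J. Differential Geom.} {\bf 44} (1996), 666--705.

\bibitem{EL} P. Erd\H os and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in {\it Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, {\it Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{GKP} A. Glazyrin, R. Karasev and A. Polyanskii, Covering by planks and avoiding zeros of polynomial mappings, {\it Int. Math. Res. Not.} (2023).

\bibitem{Kl} M. Klimek, {\it Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{Kot} P. Kot, Homogeneous polynomials on strictly convex domains, {\it Proc. Amer. Math. Soc.} {\bf 135} (2007), 3895--3903.

\bibitem{LM} Yu. Lyubarskii and E. Malinnikova, On approximation of subharmonic functions, {\it J. Anal. Math.} {\bf 83} (2001), 121--149.

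\bibitem{Ni} S. Nivoche, Polynomial convexity, special polynomial polyhedra and the pluricomplex Green function for a compact set in $\C^n$, {\it J. Math. Pures Appl.} {\bf 91} (2009), 364--383; see also {\it C. R. Math. Acad. Sci. Paris} {\bf 342} (2006), 825--830.

\bibitem{OT} T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic functions, {\it Math. Z.} {\bf 195} (1987), 197--204.

\bibitem{RZ} A. Rashkovskii and V. Zakharyuta, Special polyhedra for Reinhardt domains, {\it C. R. Math. Acad. Sci. Paris} {\bf 349} (2011), 965--968.

\bibitem{RW} J. Ryll and P. Wojtaszczyk, On homogeneous polynomials on a complex ball, {\it Trans. Amer. Math. Soc.} {\bf 276} (1983), 107--116.

\bibitem{To} V. Totik, Approximation by homogeneous polynomials, {\it J. Approx. Theory} {\bf 174} (2013), 192--205.

\bibitem{YB} I. M. Yaglom and V. G. Boltyanskii, {\it Convex Figures}, Holt, Rinehart and Winston, 1961.

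\bibitem{Yu} R. S. Yulmukhametov, Approximation of subharmonic functions, {\it Anal. Math.} {\bf 11} (1985), 257--282.

\end{thebibliography}

\end{document}
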